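# Quantum metrics on amenable crossed products: a proof by reduction to scalar coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austad, Kaad and Kyed proved that the crossed product of a compact quantum metric space by an amenable group is a compact quantum metric space, provided a length function makes the group algebra one. We give a one-page proof of this theorem in full generality. Every element of the algebraic crossed product can be replaced by an element of the group algebra whose norm is no smaller, and whose Lipschitz seminorm and Fourier coefficients are no larger. A diagonal subsequence argument then finishes the proof. No Følner sets, Berezin transforms or other approximating maps are used.

## 1. The theorem

An *operator system* $\mathcal X$ is a unital $*$-invariant subspace, not necessarily closed, of a unital $C^*$-algebra. A *slip-norm* on $\mathcal X$ is a seminorm $L$ with $L(1)=0$ and $L(x^*)=L(x)$. It is a *Lip-norm*, and $(\mathcal X,L)$ is a *compact quantum metric space*, if
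$$\rho_L(\mu,\nu)=\sup\{|\mu(x)-\nu(x)| : L(x)\le 1\}$$
metrizes the weak$^*$ topology on the state space of $\mathcal X$.

Let $\alpha$ be an action of a countable discrete group $\Gamma$ on a unital $C^*$-algebra $A$. Let $B=A\rtimes_r\Gamma$ be the reduced crossed product, with canonical unitaries $u_g$, so that $u_gau_g^*=\alpha_g(a)$. For an $\alpha$-invariant operator system $\mathcal X\subseteq A$, write $\mathcal X[\Gamma]\subseteq B$ for the operator system of finite sums
$$z=\sum_g z_gu_g,\qquad z_g\in\mathcal X .$$
In the defining representation on $\ell^2(\Gamma,A)$, the element $z$ has matrix $[\alpha_s^{-1}(z_{st^{-1}})]_{s,t\in\Gamma}$. In particular, the $(e,e)$ entry $z\mapsto z_e$ is a unital positive map.

A *matrix length function* is a map $l:\Gamma\to M_n(\mathbb C)$ with selfadjoint values such that $l(g)=0$ exactly when $g=e$, and $\sup_t\|l(gt)-l(t)\|<\infty$ for each $g$. It is *proper* if $(1+l^2)^{-1}$ vanishes at infinity. Let $D_l$ be multiplication by $l$ on $\ell^2(\Gamma,A)\otimes\mathbb C^n$. For $z\in A[\Gamma]$, the commutator with $D_l$ is the bounded matrix
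$$[D_l,z]=\Big[\alpha_s^{-1}(z_{st^{-1}})\otimes\big(l(s)-l(t)\big)\Big]_{s,t\in\Gamma},\tag{1}$$
and we put $L_l(z)=\|[D_l,z]\|$. This is a slip-norm on $A[\Gamma]$. When $A=\mathbb C$, we write $\mathbb C\Gamma$, $\lambda_g$ and $L_\Gamma$ for $A[\Gamma]$, $u_g$ and $L_l$.

A norm $N$ on the finitely supported functions $C_c(\Gamma)$ is *order-preserving* if $0\le p\le q$ implies $N(p)\le N(q)$.

**Theorem.** *Let $\Gamma$ be amenable, and let $l$ be a matrix length function for which $L_\Gamma$ is a Lip-norm on $\mathbb C\Gamma$. Let $\mathcal X\subseteq A$ be an $\alpha$-invariant operator system with a Lip-norm $L_{\mathcal X}$.*

**(a)** *A slip-norm $L$ on $\mathcal X[\Gamma]$ is a Lip-norm whenever there are constants $C_g$ such that*
$$L_l(z)\le L(z)\quad\text{and}\quad L_{\mathcal X}(z_g)\le C_g\,L(z)\qquad(z\in\mathcal X[\Gamma],\ g\in\Gamma).\tag{2}$$

**(b)** *In particular, let $N$ be an order-preserving norm and put $L_H(z)=N\big(g\mapsto L_{\mathcal X}(z_g)\big)$. Then*
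$$L(z)=\max\{L_l(z),\,L_H(z),\,L_H(z^*)\}$$
*is a Lip-norm on $\mathcal X[\Gamma]$.*

Part (b) is the main theorem of Austad, Kaad and Kyed [1, Theorem A], who also assume that $l$ is proper. Part (a) isolates the two inequalities that the proof uses.

## 2. Previous work and what is new

Results of this type were obtained for $\Gamma=\mathbb Z$ by Bellissard, Marcolli and Reihani [4], by Hawkins, Skalski, White and Zacharias [7], and by Kaad and Kyed [8]. Klisse [9] treated virtually abelian groups.

To my knowledge, the proof in [1] is the only previous proof of the general theorem. It approximates $\mathcal X[\Gamma]$ by finitely supported subsystems, using Berezin transforms built from Følner sets. The closest later work also uses approximation. Austad's criterion for étale groupoids [2] rests on compactly supported Fourier multipliers. Austad and Kyed [3, Theorem B] treat matrix coefficients over amenable groups, again with Følner sets and Berezin transforms.

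**The contribution of this note is a proof with no approximation step.** We show that, on $L_l$-bounded sets, convergence of each Fourier coefficient implies convergence in norm. For scalar coefficients this is immediate from compactness, and one lemma transfers it to arbitrary coefficients. The table shows what happens to the fourteen intermediate statements used in [1], numbered as in the arXiv version.

| Ingredient in [1] | Here |
|---|---|
| Følner states, Berezin transforms and their error estimate (3.3–3.5) | Replaced by the inequality (A) below |
| Berezin transforms contract the seminorm (4.5, 4.6) | Not needed |
| Finitely supported subsystems are quantum metric spaces (2.11, 3.1) | Not needed |
| An approximation criterion and its application (2.12, 3.6) | Replaced by passing to subsequences |
| The slice inequality, via translated Dirac operators (4.7–4.11) | One conjugation by a diagonal unitary |

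Several ideas are borrowed. The inequality $L_\Gamma(f)\le L_l(z)$ in our lemma is [1, Proposition 4.7]. We reprove it using the unitary from Fell's absorption principle (see [5, Proposition 4.1.7]). Slice maps are combined with the trivial character in [1], and earlier in Li's work on ergodic actions [10]. The coefficient bound in Step 2 appears for $\mathbb Z$ in [4]. No result of [1] is assumed.

We use three standard facts.

**(R) Rieffel's criterion** ([12, Theorem 1.8]; see also [11, Proposition 1.3]). *Let $L$ be a slip-norm and $\mu$ any state on an operator system $\mathcal X$. Then $L$ is a Lip-norm if and only if every sequence on which $L$ and $\mu$ are bounded has a norm-Cauchy subsequence.*

The usual formulation is that $\{L\le1\}$ has totally bounded image in $\mathcal X/\mathbb C1$. The two are equivalent because $x\mapsto(x+\mathbb C1,\mu(x))$ is an isomorphism of normed spaces from $\mathcal X$ onto $(\mathcal X/\mathbb C1)\oplus\mathbb C$.

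**(A) Amenability** ([5, Theorem 2.6.8]). *If $\Gamma$ is amenable, then $|\sum_g f_g|\le\|\sum_g f_g\lambda_g\|$ for every $f\in\mathbb C\Gamma$.*

**(S) Slices are contractive.** *If $\varphi\in B^*$ and $\|\varphi\|\le 1$, then $\|\sum_i\varphi(b_i)T_i\|\le\|\sum_i b_i\otimes T_i\|_{\min}$ for finitely many $b_i\in B$ and bounded Hilbert space operators $T_i$.*

Indeed, for unit vectors $\xi,\eta$, the element $\sum_i\langle\xi,T_i\eta\rangle b_i$ is a matrix entry of $\sum_i b_i\otimes T_i$. Apply $\varphi$ to it and take the supremum over $\xi,\eta$.

## 3. The proof

**Lemma (reduction to scalars).** *Let $\Gamma$ be amenable. For every $z\in A[\Gamma]$ there is an $f\in\mathbb C\Gamma$ with*
$$\|z\|\le\|f\|,\qquad L_\Gamma(f)\le L_l(z),\qquad |f_g|\le\|z_g\|\quad(g\in\Gamma).$$

*Proof.* By the Hahn–Banach theorem, choose $\varphi\in B^*$ with $\|\varphi\|\le1$ and $\varphi(z)=\|z\|$. Put $f_g=\varphi(z_gu_g)$. Then $|f_g|\le\|z_g\|$, and (A) gives $\|z\|=\sum_g f_g\le\|f\|$.

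Now regard the entries of (1) as elements of $B\otimes M_n(\mathbb C)$. This does not change the norm of the matrix, which is the supremum of the $C^*$-norms of its finite corners. For $g=st^{-1}$ we have
$$u_s\,\alpha_s^{-1}(z_g)\,u_t^*=z_gu_g .$$
So conjugation by the unitary $\operatorname{diag}(u_s\otimes1)$ turns (1) into
$$\Big[z_{st^{-1}}u_{st^{-1}}\otimes\big(l(s)-l(t)\big)\Big]_{s,t}=\sum_g z_gu_g\otimes[D_l,\lambda_g],$$
where $[D_l,\lambda_g]$ acts on $\ell^2(\Gamma)\otimes\mathbb C^n$. By (S),
$$L_\Gamma(f)=\Big\|\sum_g\varphi(z_gu_g)\,[D_l,\lambda_g]\Big\|\le\Big\|\sum_g z_gu_g\otimes[D_l,\lambda_g]\Big\|=L_l(z).\qquad\square$$

**Proof of the Theorem.**

*Step 1. Let $(w^k)$ be an $L_l$-bounded sequence in $A[\Gamma]$ with $\|w^k_g\|\to0$ for each $g$. Then $\|w^k\|\to0$.*

Let $f^k\in\mathbb C\Gamma$ be given by the Lemma for $w^k$. Then $L_\Gamma(f^k)$ is bounded and $f^k_g\to0$ for each $g$. By (R), applied to $\mathbb C\Gamma$ and the state $f\mapsto f_e$, the sequence $(f^k)$ is relatively compact in $C_r^*(\Gamma)$. Each matrix entry $\langle\delta_s,f^k\delta_t\rangle=f^k_{st^{-1}}$ tends to $0$, so $0$ is its only subsequential limit. Hence $\|w^k\|\le\|f^k\|\to0$.

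*Step 2. Proof of (a).*

Fix a state $\mu$ on $A$. Then $z\mapsto\mu(z_e)$ is a state on $\mathcal X[\Gamma]$. Let $(z^k)$ be a sequence in $\mathcal X[\Gamma]$ with $L(z^k)$ and $\mu(z^k_e)$ bounded. By (R), it suffices to find a Cauchy subsequence.

Fix $g$. By (2), the sequence $L_{\mathcal X}(z^k_g)$ is bounded. So is $\mu(z^k_g)$. For $g=e$ this is assumed. For $g\ne e$, the $(g,e)$ entry of (1) is $\alpha_g^{-1}(z_g)\otimes l(g)$, which gives
$$\|z^k_g\|\le L_l(z^k)/\|l(g)\|\le L(z^k)/\|l(g)\| .$$

By (R) for $\mathcal X$ and a diagonal argument over the countable set $\Gamma$, we may pass to a subsequence such that $(z^k_g)_k$ is Cauchy for every $g$. For any indices $i_k,j_k\to\infty$, Step 1 now applies to $w^k=z^{i_k}-z^{j_k}$ and gives $\|z^{i_k}-z^{j_k}\|\to0$. Thus $(z^k)$ is Cauchy.

*Step 3. Proof of (b).*

Since $N$ is order-preserving, $L_H$ is a seminorm and $L_{\mathcal X}(z_g)N(\delta_g)\le L_H(z)$. Also $L_H(1)=0$. So $L$ is a slip-norm satisfying (2) with $C_g=1/N(\delta_g)$. $\square$

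## 4. The two consequences drawn in [1]

For completeness we deduce [1, Corollary B] and [1, Theorem C].

**Corollary 1.** *The Theorem applies to every finitely generated group of polynomial growth, with the word length of any finite generating set.*

*Proof.* Such a group is amenable [5, Example 2.6.6]. Christ and Rieffel [6, Theorem 1.4] proved that its word length makes $L_\Gamma$ a Lip-norm. These are the same two inputs that [1] uses to verify the hypotheses. $\square$

Next let $(\mathcal A,H,D)$ be a *spectral metric space*: a unital spectral triple, with $\mathcal A\subseteq\mathbb B(H)$, for which $a\mapsto\|[D,a]\|$ is a Lip-norm. Let $A$ be the norm closure of $\mathcal A$. Suppose the action is *smooth and metrically equicontinuous*, meaning that
$$\alpha_g(\mathcal A)=\mathcal A\quad(g\in\Gamma),\qquad \sup_g\|[D,\alpha_g(a)]\|<\infty\quad(a\in\mathcal A).$$

The algebra $\mathcal A[\Gamma]$ acts on $\mathcal H=\ell^2(\Gamma,H\otimes\mathbb C^n)$ by the matrices of Section 1. Let $D_l$ and $D$ act on the $s$-th fibre as $1\otimes l(s)$ and $D\otimes1$. Their common initial domain consists of the finitely supported functions with values in $\operatorname{Dom}(D)\otimes\mathbb C^n$. The Dirac operator $\mathbb D$ of [1] is the closure of
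$$\begin{cases}
D_l+\gamma_lD&\text{on }\mathcal H,\ \text{ if $l$ is graded by }\gamma_l,\\
\gamma D_l+D&\text{on }\mathcal H,\ \text{ if $l$ is ungraded and the triple is graded by }\gamma,\\
\sigma_1D_l+\sigma_2D&\text{on }\mathcal H\oplus\mathcal H,\ \text{ if neither is graded.}
\end{cases}$$
Here $\gamma_l\in M_n(\mathbb C)$ is a selfadjoint unitary anticommuting with every $l(s)$. The grading $\gamma$ is a selfadjoint unitary on $H$ commuting with $A$ and anticommuting with $D$. Finally,
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma_2=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.$$

**Corollary 2.** *If $\Gamma$ is amenable, $l$ is proper and $L_\Gamma$ is a Lip-norm, then $\mathbb D$ makes $\mathcal A[\Gamma]$ a spectral metric space.*

*Proof.* We first check the spectral triple axioms (compare [7, Theorem 2.7]). We have $\mathbb D=\bigoplus_sT_s$. Up to unitary equivalence, each $T_s$ is a bounded selfadjoint perturbation of a finite direct sum of copies of $\pm D$. It is therefore selfadjoint with compact resolvent. Its two summands anticommute, so $\|T_s\xi\|^2=\|l(s)\xi\|^2+\|D\xi\|^2$. Hence
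$$\|(T_s+i)^{-1}\|^2\le\|(1+l(s)^2)^{-1}\|\to0\qquad(s\to\infty),$$
and $\mathbb D$ has compact resolvent.

Each $z\in\mathcal A[\Gamma]$ preserves the initial domain. The commutator $[D_l,z]$ is the matrix (1), of norm $L_l(z)$. The commutator $[D,z]$ has entries $[D,\alpha_s^{-1}(z_{st^{-1}})]\otimes1$. These are uniformly bounded and vanish except for finitely many values of $st^{-1}$. So $[D,z]$ and $[\mathbb D,z]$ are bounded.

It remains to verify (2) for the slip-norm $L(z)=\|[\mathbb D,z]\|$, which we do as in [1, Section 5]. Let $J$ be $\gamma_l$, $\gamma$ or $\sigma_1$ in the three cases. It commutes with $z$ and with one summand of $\mathbb D$, and anticommutes with the other summand. Up to unitary factors, $[D_l,z]$ and $[D,z]$ are therefore the two operators
$$\tfrac12\big([\mathbb D,z]\pm J[\mathbb D,z]J\big),$$
and both have norm at most $L(z)$. The $(e,g^{-1})$ entry of $[D,z]$ is $[D,z_g]\otimes1$. Thus (2) holds with $C_g=1$, and part (a) applies. $\square$

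## 5. Remarks

**A hypothesis in [1] is redundant.** The abstract criterion [1, Theorem 3.6] concerns an amenable $\Gamma$ with arbitrary Lip-norms $L_\Gamma$ on $\mathbb C\Gamma$ and $L_{\mathcal X}$ on $\mathcal X$. It concludes that a slip-norm $L$ on $\mathcal X[\Gamma]$ is a Lip-norm under three assumptions:

- (i) all Berezin transforms are $L$-bounded;
- (ii) $f=\sum_g\varphi(z_gu_g)\lambda_g$ satisfies $L_\Gamma(f)\le L(z)$ for every $z$ and every contractive functional $\varphi$;
- (iii) there are constants $C_g$ with $L_{\mathcal X}(z_g)\le C_gL(z)$.

Our proof shows that (i) can be deleted. By (ii), the Lemma and Step 1 hold on $\mathcal X[\Gamma]$ with $L$ in place of $L_l$. For Step 2, we only need to bound $\|z_g\|$ for $g\neq e$. By (R), there is an $r$ with $\|f-f_e1\|\le rL_\Gamma(f)$ on $\mathbb C\Gamma$. Choosing $\varphi$ to norm $z_gu_g$ gives
$$\|z_g\|=|f_g|\le\|f-f_e1\|\le rL(z).$$

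**Scope.** The method of [1] also gives explicit completely positive approximations with error bounds. These are not part of the theorem, and our argument does not produce them. The identification of a Kasparov product in [1, Theorem D] is independent of the metric results and is not treated here.
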